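\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Kb}{\overline{\mathrm{K}}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\title[THH of algebraic $K$-theory of finite fields]{The topological Hochschild homology of algebraic $K$-theory of finite fields: the remaining cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

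\begin{document}

\begin{abstract}
Let $p\geq 5$ be a prime and let $q$ be a power of a different prime. The algebra $V(1)_*\THH(\K(\F_q))$ is known when $q$ generates $(\Z/p)^*$. We determine it for all other $q$: it is the homology of an explicit differential graded algebra. This settles the two cases left open by H\"oning. At $p=3$ we obtain the same answer, except that for $q\equiv 4,7 \bmod 9$ we identify only an associated graded algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a prime power $q$ that is not divisible by $p$, and write $\K=\K(\F_q)_p$ for the $p$-completed algebraic $K$-theory spectrum of $\F_q$. Trace methods approach the iterated $K$-theory of $\F_q$ through $\THH(\K)$. In this paper we complete the computation of the mod $p$ and $v_1$ homotopy $V(1)_*\THH(\K)$.

Let $r$ be the multiplicative order of $q$ modulo $p$, let $p^v$ be the largest power of $p$ dividing $q^r-1$, and put $k=(p-1)/r$. H\"oning \cite{Ho} divides the problem into four cases:
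\begin{enumerate}
\item $r=p-1$ and $v=1$,
\item $r=p-1$ and $v\geq2$,
\item $r<p-1$ and $v\geq 2$,
\item $r<p-1$ and $v=1$.
\end{enumerate}
For $p\geq5$ she computes the algebra $V(1)_*\THH(\K)$ in cases (1) and (2), building on work of Angeltveit and Rognes \cite{AnRo}. Case (1) is also due to Angelini-Knoll \cite{AK}. Lee and Levy \cite{LL} later treated both cases by a different method that includes $p=3$, where in case (1) they obtain an associated graded algebra.

To our knowledge, cases (3) and (4) have remained open. They include every field that contains a primitive $p$th root of unity. In these cases H\"oning computes $\THH_*(\K;H\F_p)$, unless $r=v=1$, and in the final remark of \cite{Ho} she proposes some differentials in a spectral sequence converging to $V(1)_*\THH(\K)$. We prove (see Theorems \ref{case3} and \ref{case4}):

\begin{theorem*}
Let $p\geq5$. In cases (3) and (4) the $\F_p$-algebra $V(1)_*\THH(\K)$ is isomorphic to the homology of the differential graded algebra
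\[ C=E(x)\otimes P_k(y)\otimes\Gamma(\sigma x)\otimes E(\sigma y,\lambda_1)\otimes P(\mu_1). \]
The differential vanishes on $x$, $y$, $\sigma y$ and $\Gamma(\sigma x)$, and
\begin{equation}\label{diff}
d(\mu_1)=k\,y^{k-1}\sigma y,\qquad
d(\lambda_1)=\begin{cases}0 & \text{in case (3)},\\
y^{k-1}\sigma x-(k-1)\,xy^{k-2}\sigma y&\text{in case (4)}.\end{cases}
\end{equation}
The degrees are $|x|=2r-1$, $|y|=|\sigma x|=2r$, $|\sigma y|=2r+1$, $|\lambda_1|=2p-1$ and $|\mu_1|=2p$.
\end{theorem*}

Here $E$, $P$ and $\Gamma$ stand for exterior, polynomial and divided power algebras over $\F_p$, and $P_k(y)=P(y)/(y^k)$. Up to units, the terms $y^{k-1}\sigma y$ and $xy^{k-2}\sigma y$ are the ones proposed in \cite{Ho}, where further differentials are expected in case (4). The theorem shows that the single term $y^{k-1}\sigma x$ is the only correction needed. We also obtain $\THH_*(\K;H\F_p)$ in the missing case $r=v=1$ (Corollary \ref{fpcoeff}).

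At $p=3$ the spectrum $V(1)$ has no product, but $V(1)\wedge\K$ has a canonical one (Lemma \ref{product}). For this product we prove (see Proposition \ref{collapse} and Theorem \ref{case3}):

\begin{theorem*}
Let $p=3$. In case (3) we have $V(1)_*\THH(\K)\cong H_*(C)$ as $\F_3$-algebras. In case (4) there is a multiplicative filtration of $V(1)_*\THH(\K)$, finite in each degree, with associated graded algebra $H_*(C)$.
\end{theorem*}

Together with the earlier results, this gives the groups $V(1)_*\THH(\K)$ for all $q$ and all odd $p\nmid q$, and the algebra structure for all $p\geq5$.

We filter $\K$ as Lee and Levy do for $r=p-1$ (Section \ref{secfil}), and we use the spectral sequence for $\THH$ of a filtered ring, which goes back to Brun \cite{Brun} and to Angelini-Knoll and Salch \cite{AKS}. Its first differential is (\ref{diff}). The main work is to exclude later differentials and multiplicative extensions, and this rests on three ingredients.

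First, we filter the two copies of $\K$ in $\THH(\K;\K)$ at different speeds, $p-k$ for the ring and $p$ for the coefficients. This interpolates between the spectral sequence of \cite{AKS} and the Brun spectral sequence used in \cite{HoBrun,Ho}. Second, we use two extra gradings. One comes from the Adams operations, as in Ausoni's work \cite{Au} on $\THH(\ku)$, and the other from the power maps of the circle \cite{MSV} (Section \ref{secss}). Third, we construct a derivation of $V(1)_*\THH(\K)$ that lowers divided powers (Section \ref{secder}). It is a cap product with a topological Hochschild cohomology class, a tool used for $\ell$ and $\mathrm{ko}$ by Angeltveit, Hill and Lawson \cite{AHL}. Its kernel is small enough for the gradings to settle all remaining questions (Section \ref{secmain}).

\section{Notations and recollections}

From now on we assume $r<p-1$, so that $2\leq k\leq p-1$. We call the case $p=3$, $v=1$ \emph{exceptional}. We write $\otimes$ for $\otimes_{\F_p}$ and $\doteq$ for equality up to a unit. We work in the $\infty$-category of spectra, and commutative algebras are $E_\infty$-algebras.

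A filtered spectrum $X$ is a sequence $\dots\to X^{i+1}\to X^i\to\cdots$ with $i\in\Z$. The smash product of filtered spectra is the Day convolution. The associated graded functor $\gr$ is symmetric monoidal and preserves colimits. It is base change to a dualizable commutative algebra, so it also preserves function objects of modules. The spectral sequence of $X$ has $E^1=\pi_*\gr X$, and $d^s$ lowers the degree by $1$ and raises the filtration by $s$. Pairings of filtered spectra induce pairings of spectral sequences that satisfy the Leibniz rule. We refer to \cite[Section 2]{LL} for this formalism. The index of a graded spectrum is called its weight.

For a map $U\to U'$ of commutative algebras, possibly filtered or graded, $\THH(U;U')$ is the base change to $U'$ of the tensor of $U$ with $S^1$ \cite{MSV}. Collapsing and pinching the circle give maps of commutative $U'$-algebras
\[\epsilon\colon\THH(U;U')\to U',\qquad \Delta\colon\THH(U;U')\to\THH(U;U')\wedge_{U'}\THH(U;U'),\]
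which make $\THH(U;U')$ a Hopf algebra up to homotopy \cite{AnRo}. The pointed map of degree $g>0$ on $S^1$ induces a $U'$-algebra endomorphism $[g]$, the $g$th convolution power of the identity. The circle action gives a natural map $\sigma\colon\Sigma U\to\THH(U)$. It is null for the sphere spectrum $S$, so it factors naturally through $\Sigma(U/S)$, and it is a derivation on mod $p$ homotopy.

By B\"okstedt \cite{Bo} we have
\[V(0)_*\THH(H\Z_p)=\THH_*(H\Z_p;H\F_p)=E(\lambda_1)\otimes P(\mu_1),\]
and $\sigma\bar\xi_1\neq0$ in $(H\F_p)_{2p-1}\THH(H\Z_p)$. The classes $\lambda_1$ and $\mu_1$ are primitive for degree reasons.

The Moore spectrum $V(0)$ has a unique unital product. It is commutative, and the Bockstein $\beta$ is a derivation for it \cite{Oka}. The first two non-zero homotopy groups of $V(0)$ in positive degrees are generated by $\alpha_1$ in degree $2p-3$ and by $v_1$ in degree $2p-2$, and $\beta v_1\doteq\alpha_1$.

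The Adams operations define an action of $\Z_p^*$ on the commutative algebra $\ku_p$. There is an equivalence of commutative algebras $\K(\bar\F_q)_p\simeq\ku_p$ under which Frobenius becomes $\psi^q$ \cite{Qu,GH,BR}. By Quillen's theorem, $\K$ is the connective cover of the homotopy fixed points $\ku_p^{h\Z}$ of $\psi^q$ (see \cite{Qu} and \cite[Section 3]{Ho}).

\section{A filtration of $\K(\F_q)_p$}\label{secfil}

In this section we filter $\K$ and $\Kb=V(1)\wedge\K$ multiplicatively. Let $L$ be the homotopy fixed points of $\ku_p$ under the subgroup of order $r$ in $\Z_p^*$. Then $\pi_*L=\Z_p[y]$ with $|y|=2r$ and $\psi^q(y)=q^ry$. Since $q^i-1$ is a $p$-adic unit for $r\nmid i$, we have $L^{h\Z}\simeq\ku_p^{h\Z}$, and therefore
\begin{equation}\label{pb}
\K\simeq L^{h\Z}\times_{H\Z_p^{h\Z}}H\Z_p .
\end{equation}
For a connective $\K$-module $M$ we define
\[F^nM=\bigl(\tau_{\geq2rn}(M\wedge_\K L)\bigr)^{h\Z}\times_{(\tau_{\geq2rn}(M\wedge_\K H\Z_p))^{h\Z}}\tau_{\geq2rn}(M\wedge_\K H\Z_p).\]
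The functor $F$ is lax symmetric monoidal, because this holds for Whitehead towers and is inherited by limits. We have $F^nM=M$ for $n\leq0$ and $F^n\K=\tau_{\geq2rn-1}\K$. We set
\[B=\gr F\K,\qquad \bar B=H\F_p\wedge_{H\Z_p}B\simeq V(0)\wedge B .\]
Here $H\Z_p$ is the weight zero part of $B$.

\begin{lem}\label{formal}
As an associative graded $H\F_p$-algebra, $\bar B$ is equivalent to $E(x)\otimes P(y)$ with zero differential. The classes $x$ and $y$ have weight $1$ and degrees $2r-1$ and $2r$.
\end{lem}
\begin{proof}
We obtain $B$ from (\ref{pb}) by replacing $L$ with the graded algebra that is $\Sigma^{2rn}H\pi_{2rn}L$ in weight $n$. Graded modules whose weight $n$ part is concentrated in degree $2rn$ form an ordinary category. The mod $p$ reduction of this algebra is therefore $P(y)$, and the $\Z$-action on it is trivial because $q^r\equiv1\bmod p$. Its homotopy fixed points are $P(y)\otimes C^*(S^1;\F_p)$. The normalized cochain algebra of the simplicial circle is $E(\zeta)$ with $|\zeta|=-1$. The pullback removes $\zeta$ from weight zero, and leaves the subalgebra generated by $y$ and $x=\zeta y$.
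\end{proof}

For $p\geq 5$ the ring structure in the next lemma is known; see \cite[Section 4]{Ho}.

\begin{lem}\label{V0K}
We have $V(0)_*\K=E(x)\otimes P(y)$. In this ring $v_1\doteq y^k$. Moreover, $\alpha_1\doteq xy^{k-1}$ if $v=1$, and $\alpha_1=0$ if $v\geq2$.
\end{lem}
\begin{proof}
Since $V(0)\wedge F^n\K=\tau_{\geq2rn-1}(V(0)\wedge\K)$, we have $V(0)_*\K=\pi_*\bar B$ as rings. The class $v_1$ is non-zero because it is non-zero in $V(0)_*\ku_p$. Hence $v_1\doteq y^k$ and $\alpha_1\doteq y^{k-1}\beta y$. Finally, $\pi_{2r}\K=0$ and $\pi_{2r-1}\K=\Z/p^v$, so $\beta y\neq0$ exactly if $v=1$.
\end{proof}

It follows that $\pi_*\Kb$ is the quotient $A=E(x)\otimes P_k(y)$ of $V(0)_*\K$.

\begin{lem}\label{product}
Up to homotopy there is a unique $\K$-linear product $\Kb\wedge_\K\Kb\to\Kb$ for which $V(0)\wedge\K\to\Kb$ is multiplicative. It is unital and commutative. Outside the exceptional case it is associative.
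\end{lem}
\begin{proof}
The homotopy of $\Kb$ lies in degrees $\leq2p-3$, and $V(1)^{\wedge n}$ is built from $V(0)^{\wedge n}$ with cells of dimension $\geq2p-1$. So restriction is a bijection $[V(1)^{\wedge n},\Kb]\to[V(0)^{\wedge n},\Kb]$. This proves everything but associativity. The associator $V(0)^{\wedge3}\to V(0)$ is null on the bottom cell, so it factors through an element of $\pi_3V(0)$. This group is zero for $p\geq5$. For $p=3$ it is generated by $\alpha_1$, which maps to zero in $\pi_*\Kb$ if $v\geq2$.
\end{proof}

By uniqueness, for $p\geq5$ this is the product induced by that of $V(1)$.

\begin{lem}\label{grKb}
We have $F^n\Kb=\tau_{\geq2rn-1}\Kb$. The multiplicative map $\bar B\to\gr F\Kb$ induces the projection $E(x)\otimes P(y)\to A$, and as a map of graded $H\Z_p$-modules it is the projection onto a direct summand.
\end{lem}
\begin{proof}
We have $V(1)_*L=P_k(y)$, and $V(1)_*H\Z_p$ consists of a copy of $\F_p$ in each of the degrees $0$ and $2p-1=2rk+1$. So $\pi_*\gr^nF\Kb$ consists of copies of $\F_p$ in degree $0$ for $n=0$, in degrees $2rn-1$ and $2rn$ for $0<n<k$, and in degree $2rk-1$ for $n=k$. Also $F^n\Kb=0$ for $n>k$. This identifies the filtration and the map on homotopy groups. In each weight the map is a Postnikov truncation of an $H\F_p$-module, so it splits.
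\end{proof}

\section{The Hopf algebra $\THH_*(B;H\F_p)$}

In this section we compute $D=\THH_*(B;H\F_p)$. We abbreviate the divided power $\gamma_i(\sigma x)$ to $\gamma_i$, and we set $\gamma_i=0$ for $i<0$.

\begin{lem}\label{hopf}
We have an isomorphism of Hopf algebras
\[D\cong\Gamma(\sigma x)\otimes E(\sigma y,\lambda_1)\otimes P(\mu_1).\]
Here $\Delta\gamma_n=\sum_i\gamma_i\otimes\gamma_{n-i}$, and $\sigma y$, $\lambda_1$ and $\mu_1$ are primitive. The weights of $\gamma_n$, $\sigma y$, $\lambda_1$ and $\mu_1$ are $n$, $1$, $0$ and $0$.
\end{lem}
\begin{proof}
Put $Q=\THH(H\Z_p;H\F_p)$. The fiber of $Q\to H\F_p$ is $(2p-1)$-connective. Hence the following holds for every connective $Q$-module $M$:
\begin{itemize}
\item[$(*)$] If $M\wedge_QH\F_p$ is $b$-connective, then so is $M$, and $M\to M\wedge_QH\F_p$ is an isomorphism on $\pi_t$ for $t\leq b+2p-2$.
\end{itemize}
For $M=\THH(B;H\F_p)$ the base change is $\HH^{\F_p}(\bar B;\F_p)$. Let $G$ be its homotopy Hopf algebra. The skeleton filtration gives a spectral sequence of Hopf algebras (compare \cite[Section 4]{AnRo})
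\[\Tor^{E(x)\otimes P(y)}(\F_p,\F_p)=\Gamma(\sigma x)\otimes E(\sigma y)\Longrightarrow G.\]
Its weight $n$ part is concentrated in homological degree $n$. There are thus no differentials or extensions, and $G=\Gamma(\sigma x)\otimes E(\sigma y)$.

Define the excess of a class of degree $t$ and weight $n$ to be $t-2rn$. Then $G$ lies in excess $0$ and $1$. By $(*)$, applied in each weight, $D$ lies in non-negative excess and $D\to G$ is an isomorphism in excess $\leq2$. So the classes of excess $\leq1$ span a sub-Hopf algebra of $D$ that maps isomorphically to $G$. By $(*)$ again, lifts of a basis of $G$ form a basis of the $Q$-module $M$. Hence multiplication $G\otimes\pi_*Q\to D$ is an isomorphism.
\end{proof}

\begin{lem}\label{gamma}
The class $\gamma_n\in D$ lifts to the mod $p$ homotopy of the $n$th stage of the filtered spectrum $\THH(F\K)$.
\end{lem}
\begin{proof}
The base change of $V(0)\wedge\THH(B)\simeq\THH(B;\bar B)$ along $Q\to H\F_p$ is $\HH^{\F_p}(\bar B)$. By Lemma \ref{formal} the homotopy of the latter is additively the ordinary Hochschild homology $E(x)\otimes P(y)\otimes G$. It maps onto $G$ and lies in excess $\geq-1$. By $(*)$ the class $\gamma_n$ lifts to $V(0)_{2rn}\THH(B)$, and the weight $j$ part of $V(0)\wedge\THH(B)$ is $(2rj-1)$-connective. The $j$th stage of $\THH(F\K)$ is $j$-connective, since this holds for $F\K$ and is preserved by smash products and colimits. Consequently the $(n+1)$st stage of $V(0)\wedge\THH(F\K)$ is $(2r(n+1)-1)$-connective. The obstruction to the lift lies in $\pi_{2rn-1}$ of this stage, which is zero.
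\end{proof}

\section{Computations with the spectral sequence}\label{secss}

\subsection{The $E^1$-page}
For $a\geq1$ put $F_a^iM=F^{\lceil i/a\rceil}M$. The functors $F_a$ are lax symmetric monoidal, and there are monoidal transformations $F_a\to F_b$ for $a\leq b$. We define
\[\K'=F_p\K,\quad\K''=F_{p-k}\K,\quad\Kb'=F_p\Kb,\quad T=\THH(\K'';\K'),\quad X=\Kb'\wedge_{\K'}T.\]
Then $X$ is a multiplicative filtration of $V(1)\wedge\THH(\K)$, and $X^i=X^0$ for $i\leq0$. The $i$th stages of $\K'$, $\K''$ and $\Kb'$ have no homotopy in degrees below $i/p$, so the same is true for $X$. The spectral sequence of $X$ therefore converges strongly to
\[R=V(1)_*\THH(\K),\]
and the filtration of $R$ is finite in each degree.

\begin{lem}\label{E1}
We have $\gr T\simeq\gr\K'\wedge_{H\Z_p}\THH(B;H\Z_p)$, compatibly with the product, $\Delta$ and $[g]$. Consequently $E^1(X)=A\otimes D=C$ as algebras. A class of weight $c$ in $A$ has filtration $pc$, and a class of weight $n$ in $D$ has filtration $(p-k)n$.
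\end{lem}
\begin{proof}
Both $\gr\K''$ and $\gr\K'$ are copies of $B$ with rescaled weights. We show that the map between them factors through $H\Z_p$ as a map of commutative algebras. Consider the graded spectra whose weight $i$ part has no homotopy in degrees below $2ri/p$. They include the unit and are closed under smash products and colimits. The coreflection onto them, which takes connective covers in each weight, is therefore lax symmetric monoidal.

For $n\geq1$ the weight $(p-k)n$ part of $\gr\K''$ lies in degree
\[2rn-1\geq2rn-n(2p-2)/p=2r(p-k)n/p.\]
So $\gr\K''$ belongs to this subcategory. The weight $pn$ part of $\gr\K'$ lies in degree $2rn-1<2rn$, so the coreflection of $\gr\K'$ is $H\Z_p$. This gives the factorization and the first claim. It follows that $V(0)_*\gr T=\pi_*\bar B\otimes D$ as algebras. By Lemma \ref{grKb}, $E^1(X)$ is the quotient of this algebra by $y^k$.
\end{proof}

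\subsection{Gradings}
We give $C$ a \emph{multidegree} $(c,n,m,\delta)\in\Z^4$ by the following table.
\[\begin{array}{c|rrrrrr}
 & y&x&\gamma_i&\sigma y&\lambda_1&\mu_1\\ \hline
c&1&1&0&0&0&0\\
n&0&0&i&1&0&0\\
m&0&0&0&0&1&1\\
\delta&0&-1&0&1&-1&0
\end{array}\]
We define the \emph{degree}, the \emph{filtration} and the \emph{character} of a vector in $\Z^4$ by
\[t=2r(c+n)+2pm+\delta,\qquad f=pc+(p-k)n,\qquad\chi=(c+n,\,n+m)\in\Z/k\times\Z/(p-1).\]
On $C$ the first two agree with the degree and the filtration in the spectral sequence. The differential (\ref{diff}) is homogeneous of multidegree $(k-1,1,-1,1)$, so it raises the filtration by
\[\rho=k(p-1).\]

\begin{lem}\label{char}
The grading of $C$ by characters extends to a multiplicative grading of the exact couple of $X$, and hence of the spectral sequence and of $R$.
\end{lem}
\begin{proof}
Let $g>0$ be a primitive root modulo $p$. The Adams operation $\psi^g$ commutes with $\psi^q$ and so acts on all our constructions. It respects the product of $\Kb$ by the uniqueness in Lemma \ref{product}. It multiplies $x$ and $y$ by $g^r$ and fixes $\lambda_1$ and $\mu_1$. By naturality it acts on multidegree $(c,n,m,\delta)$ as $g^{r(c+n)}$. The map $[g]$ is $\K'$-linear, and by Lemma \ref{hopf} it acts as $g^{n+m}$. These two multiplicative endomorphisms of the exact couple commute. All groups in the exact couple are finite $\F_p$-vector spaces, and we decompose them into simultaneous generalized eigenspaces.
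\end{proof}

Put $N=1$ in case (3) and $N=p$ in case (4). Let $C'\subset C$ be spanned by the monomials whose divided power factor is $\gamma_i$ with $i<N$, and let $\Gamma'$ be spanned by the classes $\gamma_{Ni}$. Then
\[C=C'\otimes\Gamma',\qquad H_*(C)=H_*(C')\otimes\Gamma'\]
as algebras. The multidegree of a non-zero monomial of $C$ satisfies
\begin{equation}\label{bounds}
\begin{gathered}
0\leq c\leq k,\qquad n,m\geq0,\qquad-2\leq\delta\leq1,\qquad\delta\leq n,\\
\delta\geq-1\ \text{ if }c=0,\qquad\delta\leq0\ \text{ if }c=k.
\end{gathered}
\end{equation}
The last inequality holds because a monomial with $c=k$ contains $x$. In $C'$ we have in addition
\begin{equation}\label{small}
n\leq N,\qquad n-\delta\leq N+1.
\end{equation}

A \emph{jump} is a vector in $\Z^4$ of degree $0$ or $-1$, positive filtration and zero character. The multidegrees of the target and the source of a differential, or of a multiplicative extension, differ by a jump. The speeds $p-k$ and $p$ were chosen to make the following lemma true.

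\begin{lem}\label{jump}
Let $(c,n,m,\delta)$ be a jump of degree $t$ with $c\leq k$ and $|\delta|\leq4$, and with $\delta\leq2$ if $c=k$. Assume one of the following:
\begin{itemize}
\item[(a)] $m\geq0$ and $\delta\geq-2$;
\item[(b)] $n\leq N$ and $n-\delta\leq N+1$, and in the exceptional case $\delta\neq-4$.
\end{itemize}
Then the jump is
\[J_1=(k-1,1,-1,t+2)\qquad\text{or}\qquad J_2=(k,-k,0,t),\]
and $J_2$ occurs only for $k=p-1$. In particular, the jump has filtration $\rho$.
\end{lem}
\begin{proof}
Write $\delta=t+2e$ and $c+n=jk$ with integers $e$ and $j$. Then $|e|\leq2$, and $e\leq1$ if $c=k$. The formula for $t$ becomes $(p-1)j+pm+e=0$. With $u=j+m$ we get
\[j=pu+e,\qquad m=-(p-1)u-e,\qquad n\equiv e\bmod(p-1),\qquad f=k\bigl((p-k)j+c\bigr).\]

Suppose that $u<0$. Then $f>0$ gives $c>(p-k)(p-e)\geq p-e$. Since $c\leq k\leq p-1$, this forces $e=2$ and $c=k$, which is excluded.

Suppose that $u>0$. Under (a) we have $e\geq-1$ and hence $m<0$, a contradiction. Under (b) we use
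\[n=jk-c\geq k(p+e-1)\geq2(p+e-1).\]
For $e\geq0$ this contradicts $n\leq N\leq p$. For $e<0$ we combine it with $n\leq N+1+\delta\leq N+1+2e$ and get $N\geq2p-3$. So $p=N=3$, which is the exceptional case, and all these inequalities are equalities. Then $t=0$ and $n$ is even. Hence $e$ is even, so $\delta=-4$, which is excluded.

Thus $u=0$, $j=e$ and $m=-e$. For some integer $l$ we have
\[n=pe-l(p-1),\qquad c=l(p-1)-e(p-k),\qquad f=l\rho,\]
and $l\geq1$ because $f>0$. The inequality $c\leq k\leq p-1$ rules out $e<0$. For $e=0$ it gives $l=1$ and $k=p-1$, which is $J_2$. For $e=1$ it gives $l=1$, which is $J_1$. If $e=2$, then $m<0$ and we are in situation (b). From $n\leq p$ we get $l\geq2$, so $c\geq2k-2\geq k$. This is excluded for $e=2$.
\end{proof}

\subsection{The first differential}

\begin{lem}\label{first}
In the spectral sequence of $X$ the classes $x$, $y$, $\sigma y$ and $\gamma_i$ are infinite cycles, and $d^s=0$ for $s<\rho$. After rescaling $\lambda_1$ and $\mu_1$ by units, $d^\rho$ is given by (\ref{diff}).
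\end{lem}
\begin{proof}
The classes $x$ and $y$ lift to $\Kb'$. The classes $\sigma y$ and $\gamma_i$ lift to $V(0)\wedge\THH(\K'')$, by the definition of $\sigma$ and by Lemma \ref{gamma}. So all of them are infinite cycles.

A monomial in a differential of $\lambda_1$ or $\mu_1$ has positive filtration, degree $2p-2$ or $2p-1$, and character $(0,1)$. Positive filtration and degree $\leq2p-1$ imply $m=0$. The degree and the first part of the character give $c+n=k$, and the second part gives $n=1$. So the monomial has $c=k-1$ and filtration $\rho$. By the Leibniz rule, $d^s=0$ for $s<\rho$.

The operator $\sigma$ vanishes on classes that come from $V(0)_*S$. By Lemma \ref{V0K} we get $k\,y^{k-1}\sigma y=\sigma(y^k)=0$ in $R$. The infinite cycle $k\,y^{k-1}\sigma y\in E^\rho$ must therefore be a boundary. It has filtration $\rho$, so it is hit by $d^\rho$ from filtration zero, that is, by a multiple of $\mu_1$. In case (4) the same argument applies to
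\[\sigma(xy^{k-1})=y^{k-1}\sigma x-(k-1)xy^{k-2}\sigma y\]
and gives the differential of $\lambda_1$.

In case (3) the class $\alpha_1$ maps to zero in $V(0)_*\K$. Hence
\[V(0)_{2p-2}(\K/S)\longrightarrow V(0)_{2p-2}(H\Z_p/S)\cong V(0)_{2p-3}S\]
is surjective. The target is the lowest non-zero mod $p$ homotopy group of $H\Z_p/S$, so it has a generator with Hurewicz image $\bar\xi_1$. Since $\sigma\bar\xi_1\neq0$, the map $\sigma$ sends this generator to a non-zero multiple of $\lambda_1$. By naturality $\lambda_1$ lifts to $V(0)_*\THH(\K)$, so it is an infinite cycle.
\end{proof}

\section{A derivation of $V(1)_*\THH(\K(\F_q)_p)$}\label{secder}

In this section we realize the operator $\gamma_i\mapsto\gamma_{i-N}$ on $X$ and deduce that there are no further differentials.

For $j=1,2$ let $Y_j$ be the filtered spectrum of $\K'$-linear maps from the $j$-fold smash power of $T$ over $\K'$ to $\Kb'$. By Lemmas \ref{grKb} and \ref{E1},
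\[E^1(Y_j)=\Hom_{\F_p}(D^{\otimes j},A).\]
This is finite in each degree, because $A$ is finite and $D$ is of finite type. The filtration of $Y_j$ is complete, because that of $\Kb'$ is. So $\pi_tY_j^i$ is finite, and for fixed $t$ it vanishes for large $i$. In particular, infinite cycles lift to the corresponding stage of $Y_j$.

For monomials $z\in D^{\otimes j}$ and $a\in A$, let $z^*a$ be the map that sends $z$ to $a$ and all other monomials to zero. We give it the multidegree of $a$ minus that of $z$. As in Lemma \ref{char}, the character extends to a grading of the exact couple of $Y_j$. Here $\psi^g$ acts by conjugation. The map $[g]$ acts by precomposition in all smash factors, so its eigenvalue $g^h$ corresponds to the second component $-h$ of the character.

Let $\theta_0=\gamma_N^*1\in E^1(Y_1)$. It has multidegree $(0,-N,0,0)$.

\begin{lem}\label{theta}
The class $\theta_0$ lifts to a $\K'$-linear map $\theta\colon T\to\Kb'$ that lowers the degree by $2rN$ and the filtration by $(p-k)N$. If $\phi$ denotes the product of $T$, we can choose $\theta$ such that
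\begin{equation}\label{prim}
\theta\circ\phi\simeq\theta\circ(\id\wedge\epsilon)+\theta\circ(\epsilon\wedge\id).
\end{equation}
\end{lem}
\begin{proof}
The multidegree of $z^*a$ minus that of $\theta_0$ is
\begin{equation}\label{vec}
\bigl(c(a),\ N-n(z),\ -m(z),\ \delta(a)-\delta(z)\bigr).
\end{equation}
We have $\delta(a)\in\{-1,0\}$, $|\delta(z)|\leq2$ and $\delta(z)\leq n(z)$. So Lemma \ref{jump}(b) applies whenever (\ref{vec}) is a jump. In particular, only $d^\rho$ can be non-zero on $\theta_0$.

Evaluation, followed by the product of $\Kb'$, is a pairing $Y_1\wedge X\to\Kb'$. The spectral sequence of $\Kb'$ has no differentials, and an element of $E^1(Y_1)$ is determined by its pairings with $D\subset C$. By the Leibniz rule and Lemma \ref{first}, the differentials $d^s$ of $Y_1$ vanish for $s<\rho$, and
\[\langle d^\rho\theta_0,z\rangle=-\langle\theta_0,dz\rangle\qquad\text{for }z\in D.\]
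In case (3) the element $dz$ lies in the ideal $(\sigma y)$. In case (4) it lies in the ideal $(\sigma x,\sigma y)$, and $\sigma x\cdot\gamma_{p-1}=0$. In both cases it contains no monomial $a\gamma_N$ with $a\in A$. So $\theta_0$ is an infinite cycle. We choose a lift $\theta$ with the same character.

Let $\omega$ be the difference of the two sides of (\ref{prim}). It is a homotopy class of the stage $-(p-k)N$ of $Y_2$. It has the character of $\theta$, since $\phi$ and $\epsilon$ commute with $\psi^g$ and $[g]$. Its image in $E^1(Y_2)$ is zero, because $\binom Ni\equiv0\bmod p$ for $0<i<N$. If $\omega\neq0$, it is therefore detected in higher filtration, and some vector (\ref{vec}) is a jump of degree $0$.

Note that $\delta(z)\geq-m(z)$. If the jump is $J_1$, then $m(z)=1$, so its last entry is at most $1$, whereas it should be $2$. If it is $J_2$, then $m(z)=0$ and $a=xy^{k-1}$, so its last entry is at most $-1$, whereas it should be $0$. Hence $\omega=0$.
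\end{proof}

\begin{lem}\label{Theta}
The exact couple of $X$ has an endomorphism $\Theta$, homogeneous of the same degree, filtration and character as $\theta_0$, which on $E^1$ is given by
\[\Theta(z\gamma_{Ni})=z\gamma_{N(i-1)}\qquad\text{for }z\in C'.\]
Outside the exceptional case, $\Theta$ is a derivation of $R$.
\end{lem}
\begin{proof}
Let $\theta_X\colon X\wedge_{\K'}T\to X$ be $\id\wedge\theta$ followed by the product of $\Kb'$. Let $\epsilon_X=\id\wedge\epsilon$, and let $\Delta_X\colon X\to X\wedge_{\K'}T$ be induced by $\Delta$. On $E^1$ the composite $\theta_X\Delta_X$ is the $A$-linear extension of $(\id\otimes\theta_0)\Delta$. By Lemma \ref{hopf} it is given by the stated formula.

If $\Kb$ is associative, then $\Kb'$ is a commutative monoid in the homotopy category of $\K'$-modules. In this case (\ref{prim}) gives
\[\theta_X(ab)=\theta_X(a)\epsilon_X(b)+\epsilon_X(a)\theta_X(b)\]
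for homotopy classes $a$ and $b$. Since $\Delta_X$ is multiplicative and $\epsilon_X\Delta_X\simeq\id$, the composite $\theta_X\Delta_X$ is a derivation of $R$.

We define $\Theta$ to be the component of $(\theta_X\Delta_X)_*$ that shifts characters by the character of $\theta_0$. This does not change the map on $E^1$. Homogeneous components of endomorphisms of a graded exact couple are again endomorphisms, and homogeneous components of derivations of a graded algebra are again derivations.
\end{proof}

\begin{prop}\label{collapse}
For every odd prime $p$, in cases (3) and (4), we have $E^\infty(X)=H_*(C)$ as algebras. The subspace $R'=\ker\Theta$ of $R$, with the induced filtration, has associated graded $H_*(C')$.
\end{prop}
\begin{proof}
By Lemma \ref{first} we have $E^{\rho+1}=H_*(C')\otimes\Gamma'$. On this page $\Theta$ is surjective with kernel $H_*(C')$. Suppose that $s>\rho$ is minimal with $d^s\neq0$. Since $\Gamma'$ consists of infinite cycles, $d^s$ is non-zero on $H_*(C')$. Since $d^s$ commutes with $\Theta$, it maps $H_*(C')$ to itself. So two multidegrees that occur in $C'$ differ by a jump of filtration $s$. By (\ref{bounds}) and (\ref{small}), this jump satisfies the hypotheses of Lemma \ref{jump}(b), with $|\delta|\leq3$. We get $s=\rho$, a contradiction.

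Let $z\in R$ represent a class of $H_*(C')$. Then $\Theta z$ vanishes in the corresponding filtration quotient. As $\Theta$ is surjective on $E^\infty$, we can raise the filtration of $\Theta z$ by changing $z$ in higher filtration. After finitely many steps $\Theta z=0$. Conversely, every element of $R'$ represents a class in the kernel of $\Theta$ on $E^\infty$.
\end{proof}

\section{The algebra $V(1)_*\THH(\K(\F_q)_p)$}\label{secmain}

In this section we show that there are no multiplicative extensions. We exclude the exceptional case. Then $R$ is a graded-commutative algebra, and $R'$ is a subalgebra that is graded by characters.

Let $U$ be $R$ or $R'$. We call a vector $\mathbf a\in\Z^4$ \emph{rigid} in $U$ if $\gr U$ vanishes in multidegree $\mathbf a+J$ for every jump $J$ of degree $0$.

\begin{lem}\label{lift}
Let $W\subset\gr U$ be a multigraded subalgebra. Suppose that $\mathbf a+\mathbf b$ is rigid in $U$ for all multidegrees $\mathbf a$ and $\mathbf b$ that occur in $W$. Then there is an algebra map $W\to U$ that sends every homogeneous class to a representative.
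\end{lem}
\begin{proof}
For $\mathbf a$ rigid, every class of multidegree $\mathbf a$, including zero, has exactly one representative with the degree and character of $\mathbf a$ in the filtration step $f(\mathbf a)$. Taking $\mathbf b=0$ shows that this applies to all homogeneous classes of $W$. By uniqueness the resulting map is linear. The product of two such representatives is such a representative in multidegree $\mathbf a+\mathbf b$, so the map is also multiplicative.
\end{proof}

\begin{lem}\label{rigid}
\leavevmode
\begin{itemize}
\item[(i)] The vectors $(0,i,0,0)$ are rigid in $R$. Hence $\Gamma(\sigma x)$ lifts to a subalgebra of $R$.
\item[(ii)] Let $J$ be a jump of degree $0$. If $\mathbf a$, $\mathbf b$ and $\mathbf a+\mathbf b+J$ occur in $C'$, then $J$ is $J_1=(k-1,1,-1,2)$ or $J_2=(k,-k,0,0)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) A jump from $(0,i,0,0)$ to a multidegree of $C$ satisfies Lemma \ref{jump}(a), so it is $J_2$. The only possible monomial of multidegree $(k,i-k,0,0)$ is
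\[xy^{k-1}\sigma y\,\gamma_{i-k-1}\doteq d(x\mu_1\gamma_{i-k-1}),\]
which is zero in $H_*(C)$.

(ii) By (\ref{bounds}) the entries of $\mathbf a+\mathbf b$ satisfy $c,n\geq0$, $\delta\leq n$ and $-4\leq\delta\leq2$, and $\delta\geq-2$ if $c=0$. The last entry of $J$ therefore lies between $-4$ and $5$. It is even, so it is at most $4$. The other hypotheses of Lemma \ref{jump}(b) follow by applying (\ref{bounds}) and (\ref{small}) to $\mathbf a+\mathbf b+J$.
\end{proof}

\subsection{The third case}

\begin{thm}\label{case3}
In case (3), for every odd prime $p$, we have an isomorphism of $\F_p$-algebras
\[V(1)_*\THH(\K)\cong H_*(C)=\Xi\otimes E(x,\lambda_1)\otimes\Gamma(\sigma x),\]
where $\Xi$ is the homology of $P_k(y)\otimes E(\sigma y)\otimes P(\mu_1)$ with $d(\mu_1)=k\,y^{k-1}\sigma y$.
\end{thm}
\begin{proof}
A sum of two multidegrees that occur in $\Xi$ satisfies $\delta=n\geq0$. Adding $J_1$ gives $\delta\geq2$, and adding $J_2$ gives $\delta>n$. Both violate (\ref{bounds}). By Lemmas \ref{rigid} and \ref{lift}, the algebras $\Xi$ and $\Gamma(\sigma x)$ lift to $R$. Any representatives of $x$ and $\lambda_1$ square to zero, as they have odd degree. We obtain a filtered algebra map $H_*(C)\to R$ that is an isomorphism on associated graded algebras by Proposition \ref{collapse}.
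\end{proof}

For $p\geq5$ and $r=1$, the algebra $\Xi\otimes E(\lambda_1)$ is $V(1)_*\THH(\ku_p)$; see \cite{Au} and \cite[Theorem 1.2]{HoBrun}. So for $q\equiv1\bmod p^2$ the theorem reads
\[V(1)_*\THH(\K)\cong V(1)_*\THH(\ku_p)\otimes E(x)\otimes\Gamma(\sigma x).\]

\subsection{The fourth case}

\begin{lem}\label{edges}
In case (4), let $(c,n,m,\delta)$ occur in $H_*(C)$. If $c=0$, then $\delta\geq0$. If $c=k$, then $\delta\leq-1$.
\end{lem}
\begin{proof}
The part of $C$ with $c=0$ and $\delta<0$ has the basis $\lambda_1\mu_1^i\gamma_j$. The component of $d(\lambda_1\mu_1^i\gamma_j)$ that is divisible by $x$ is $-(k-1)xy^{k-2}\sigma y\,\mu_1^i\gamma_j$. Since $0<k-1<p$, the differential is injective on this part. The part with $c=k$ and $\delta\geq0$ is spanned by the boundaries $xy^{k-1}\sigma y\,\mu_1^i\gamma_j\doteq d(y\lambda_1\mu_1^i\gamma_j)$.
\end{proof}

\begin{thm}\label{case4}
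In case (4), for $p\geq5$, we have an isomorphism of $\F_p$-algebras
\[V(1)_*\THH(\K)\cong H_*(C).\]
\end{thm}
\begin{proof}
We apply Lemma \ref{lift} to $W=H_*(C')=\gr R'$. Suppose that $\mathbf a$, $\mathbf b$ and $\mathbf a+\mathbf b+J$ occur in $W$, where $J$ is a jump of degree $0$. By Lemma \ref{rigid} the jump is $J_1$ or $J_2$, so the first entry of $\mathbf a+\mathbf b$ is $0$ or $1$.

If this entry is $0$, then $\mathbf a+\mathbf b$ has $\delta\geq0$ by Lemma \ref{edges}. Adding $J_1$ gives $\delta\geq2$, contrary to (\ref{bounds}). Adding $J_2$ gives $c=k$ and $\delta\geq0$, contrary to Lemma \ref{edges}.

If this entry is $1$, then $J=J_1$. One of $\mathbf a$ and $\mathbf b$ has $c=0$ and hence $\delta\geq0$, and the other has $\delta\geq-2$. So $\mathbf a+\mathbf b+J$ has $c=k$ and $\delta\geq0$, again contrary to Lemma \ref{edges}.

Thus $H_*(C')$ lifts to $R'$. By Lemma \ref{rigid} the algebra $\Gamma'$ lifts to $R$. The product of the two lifts is a filtered algebra map $H_*(C')\otimes\Gamma'\to R$, and it is an isomorphism by Proposition \ref{collapse}.
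\end{proof}

The following corollary is proved in \cite{Ho} for $p\geq5$, except when $r=v=1$.

\begin{cor}\label{fpcoeff}
Let $p\geq5$. In cases (3) and (4) we have an isomorphism of $\F_p$-algebras
\[\THH_*(\K;H\F_p)\cong\Gamma(\sigma x)\otimes E(\sigma y,\lambda_1)\otimes P(\mu_1).\]
\end{cor}
\begin{proof}
Place $H\F_p$ in filtration zero. The multiplicative map $X\to H\F_p\wedge_{\K'}T$ induces the projection $C\to D$ on $E^1$-pages. So $\sigma y$ and the $\gamma_i$ are infinite cycles in the target. By the proof of Lemma \ref{first}, a differential on $\lambda_1$ or $\mu_1$ could only hit monomials with $c=k-1>0$, and $D$ has none. Hence the spectral sequence collapses. The algebra $\Gamma(\sigma x)$ lifts through $R$, and the remaining tensor factor is a free graded-commutative algebra.
\end{proof}

\begin{rmk}
In the exceptional case, that is, for $p=3$ and $q\equiv4,7\bmod9$, Proposition \ref{collapse} determines the groups $V(1)_*\THH(\K)$, but we have not determined the product. Two steps of our argument fail. Lemma \ref{product} does not provide associativity, and Lemma \ref{jump} admits the additional jump $(2,0,0,-4)$. This jump leaves room for the product of representatives of $\sigma y$ and $\sigma y\,\mu_1$ to be detected by $xy\lambda_1\gamma_2$.
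\end{rmk}

\begin{thebibliography}{99}

\bibitem{AK} G. Angelini-Knoll, \emph{On topological Hochschild homology of the $K(1)$-local sphere}, J. Topol. 14 (2021), 258--290.

\bibitem{AKS} G. Angelini-Knoll and A. Salch, \emph{A May-type spectral sequence for higher topological Hochschild homology}, Algebr. Geom. Topol. 18 (2018), 2593--2660.

\bibitem{AHL} V. Angeltveit, M. Hill and T. Lawson, \emph{Topological Hochschild homology of $\ell$ and $ko$}, Amer. J. Math. 132 (2010), 297--330.

\bibitem{AnRo} V. Angeltveit and J. Rognes, \emph{Hopf algebra structure on topological Hochschild homology}, Algebr. Geom. Topol. 5 (2005), 1223--1290.

\bibitem{Au} C. Ausoni, \emph{Topological Hochschild homology of connective complex $K$-theory}, Amer. J. Math. 127 (2005), 1261--1313.

\bibitem{BR} A. Baker and B. Richter, \emph{Uniqueness of $E_\infty$ structures for connective covers}, Proc. Amer. Math. Soc. 136 (2008), 707--714.

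\bibitem{Bo} M. B\"okstedt, \emph{The topological Hochschild homology of $\Z$ and $\Z/p$}, preprint, Universit\"at Bielefeld.

\bibitem{Brun} M. Brun, \emph{Topological Hochschild homology of $\Z/p^n$}, J. Pure Appl. Algebra 148 (2000), 29--76.

\bibitem{GH} P. Goerss and M. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in: Structured ring spectra, London Math. Soc. Lecture Note Ser. 315 (2004), 151--200.

\bibitem{HoBrun} E. H\"oning, \emph{On the Brun spectral sequence for topological Hochschild homology}, arXiv:1808.04586.

\bibitem{Ho} E. H\"oning, \emph{The topological Hochschild homology of algebraic $K$-theory of finite fields}, arXiv:1906.03057.

\bibitem{LL} D. J. Lee and I. Levy, \emph{Topological Hochschild homology of the image of $j$}, arXiv:2307.04248.

\bibitem{MSV} J. McClure, R. Schw\"anzl and R. Vogt, \emph{$\THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra}, J. Pure Appl. Algebra 121 (1997), 137--159.

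\bibitem{Oka} S. Oka, \emph{Multiplications on the Moore spectrum}, Mem. Fac. Sci. Kyushu Univ. Ser. A 38 (1984), 257--276.

\bibitem{Qu} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972), 552--586.

\end{thebibliography}
\end{document}
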